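\documentclass[12pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\EE}{\mathrm{E}}
\newcommand{\ff}{\varphi}
\newcommand{\kk}{\mathrm{k}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[A short proof of second order freeness]
{Second Order Freeness of Unitary Random Matrices:\\
A Short Proof by Reduced Words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mingo, \'Sniady and Speicher proved that a Haar unitary random matrix
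is asymptotically free of second order from every independent ensemble
with a second order limit distribution. We give a short,
self-contained proof under the same hypotheses. For cyclically reduced
words in centered letters, the invariance of Haar measure gives the
recursion for Gaussian moments, up to $1/N$ times moments of the same
kind. One induction then yields first order freeness, the covariance
formula, and the vanishing of higher cumulants together. Neither the
Weingarten function nor concentration of measure is needed. The
argument also covers (i) several independent Haar unitaries and
(ii) independent unitarily invariant ensembles.
\end{abstract}
\maketitle

\section{Introduction}

Voiculescu \cite{Voi1} discovered that freeness governs the expected
traces of large independent random matrices. Mingo and Speicher
\cite{MS} introduced second order freeness to describe the
fluctuations of these traces. The main result of Mingo, \'Sniady and
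Speicher \cite[Theorem 3.12]{MSS} connects this notion with the
unitary group: \emph{a Haar unitary matrix and an independent ensemble
with a second order limit distribution are asymptotically free of
second order}. Our purpose is to give an elementary proof of this
theorem.

The proof in \cite{MSS} treats the three orders of the statement
separately. For expectations it refers to the arguments of Voiculescu
and Collins. For covariances it uses two terms of the expansion of the
Weingarten function and the annular non-crossing permutations of
\cite{MN}. For higher cumulants it uses Collins's estimate for the
relative cumulants of the Weingarten function \cite{Col} and a
triangle inequality for pairs consisting of a partition and a
permutation. The extensions to higher order \cite{CMSS} and to the
orthogonal group \cite{MP} also rest on Weingarten calculus.

A second approach starts from the Schwinger--Dyson equations, which
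express the invariance of Haar measure in differential form. For their
relation to first order freeness see \cite{Voi2}, \cite{CGM} and
\cite[Section 5.4]{AGZ}. Two papers in this line are closest to ours.
Pastur and Vasilchuk \cite{PV} used such an identity to obtain
recursively the moments of traces of powers of one Haar matrix.
Guionnet and Novak \cite{GN} obtained a central limit theorem and
$1/N$ expansions for polynomials in unitary matrices and bounded
deterministic matrices, even for perturbations of Haar measure. They
bound the cumulants with the help of concentration of measure, and
solve the equations by inverting an operator on non-commutative
polynomials. The hypotheses of \cite{MSS}, however, allow random
matrices with no control on their norms.

We use the same equations, and we take from \cite{MS} the idea that
fluctuations should be described by cyclically alternating centered
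products. Our contribution is the observation that for such products,
centered at finite $N$, there is nothing to invert and no bound is
needed in advance. The Schwinger--Dyson equation is then already the
recursion for Gaussian moments, with a remainder equal to $1/N$ times
a combination of moments from a fixed finite list. Taking a maximum
over that list absorbs the remainder.

Two further results of \cite{MSS} come out of the same argument.

\begin{itemize}
\item[\P] Several independent Haar unitaries can be treated at once.
This gives the theorem of Diaconis and Shahshahani \cite{DS} and its
extension to reduced words, due to \cite{MSS} and to R\u{a}dulescu
\cite{Rad}, without using the associativity of second order freeness.

\item[\P] With conjugation in place of left multiplication, we obtain
the asymptotic second order freeness of independent unitarily
invariant ensembles. This is the result behind the failure of
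universality for multi-matrix models shown in \cite{MSS}.
\end{itemize}

Section 2 contains the definitions. The whole proof of the main
theorem is in Section 3, and the only outside facts it uses are the
invariance of Haar measure and the basic properties of classical
cumulants. Section 4 deals with unitarily invariant ensembles.

\section{Preliminaries}

\subsection{Moments and cumulants}

We write $\Tr$ for the trace on $N\times N$ matrices, $\tr=\Tr/N$, and
$I$ for the identity matrix. The dependence on $N$ is usually
suppressed, and all limits are taken as $N\to\infty$. As is implicit
in \cite{MSS}, the entries of our random matrices have finite moments
of all orders for each $N$. No uniformity in $N$ is assumed.

The classical cumulants $\kk_r$ are the multilinear functionals
determined by
$$
\EE(X_1\cdots X_n)=\sum_{\pi}\prod_{V\in\pi}\kk_{|V|}(X_i:i\in V),
$$
where $\pi$ runs over the partitions of $\{1,\dots,n\}$. For $r\ge2$
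they do not change when constants are added to their arguments, and
they vanish when the arguments split into two non-empty independent
groups.

Moments and cumulants are polynomials in each other. Hence, for a
family $(X_\alpha)$ of random variables depending on $N$ and a
symmetric function $c$, the condition
\begin{equation}\label{cumulants}
\kk_2(X_\alpha,X_\beta)\to c(\alpha,\beta),\qquad
\kk_r(X_{\alpha_1},\dots,X_{\alpha_r})\to0\quad(r\neq2)
\end{equation}
for all indices is equivalent to the condition
\begin{equation}\label{wick}
\EE(X_{\alpha_1}\cdots X_{\alpha_n})\to
G(\alpha_1,\dots,\alpha_n):=
\sum_{\text{pairings }\pi}\ \prod_{\{i,j\}\in\pi}c(\alpha_i,\alpha_j)
\end{equation}
for all indices. The Wick sum $G$ equals $1$ on the empty tuple.
Sorting the pairings by the partner of the first point gives
\begin{equation}\label{recursion}
G(\alpha,\beta_1,\dots,\beta_n)=
\sum_{l=1}^n c(\alpha,\beta_l)\,G(\beta_i:i\neq l).
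\end{equation}

\subsection{Second order freeness}

The following notions are those of \cite{MS,MSS}. We realize limit
distributions on the algebra of polynomials itself.

\begin{definition}
A finite family of $N\times N$ random matrices, given for each $N$,
has a \emph{second order limit distribution} if, for all
non-commutative polynomials $p_1,p_2,\dots$ evaluated in these
matrices, the limits
$$
\ff_1(p_1):=\lim\EE(\tr p_1),\qquad
\ff_2(p_1,p_2):=\lim\kk_2(\Tr p_1,\Tr p_2)
$$
exist and $\kk_r(\Tr p_1,\dots,\Tr p_r)\to0$ for every $r\ge3$.
\end{definition}

Let $\cA$ be the algebra of polynomials. Automatically $\ff_1(1)=1$,
$\ff_2(1,p)=\ff_2(p,1)=0$, and both functionals are tracial in each
argument. Thus $(\cA,\ff_1,\ff_2)$ is a second order non-commutative
probability space in the sense of \cite{MS}.

\begin{definition}\label{free}
Let $\cA_0,\dots,\cA_t$ be unital subalgebras of $\cA$. An element $a$
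is \emph{centered} if $\ff_1(a)=0$. A tuple $(a_1,\dots,a_n)$ with
$a_i\in\cA_{j(i)}$ is \emph{alternating} if $j(i)\ne j(i+1)$ for
$i<n$. It is \emph{cyclically alternating} if in addition $n=1$ or
$j(n)\neq j(1)$.

The subalgebras are \emph{free} if $\ff_1(a_1\cdots a_n)=0$ for all
alternating tuples of centered elements. They are \emph{free of second
order} if they are free and any two cyclically alternating tuples
$(a_1,\dots,a_n)$ and $(b_m,\dots,b_1)$ of centered elements satisfy:
\begin{enumerate}
\item $\ff_2(a_1\cdots a_n,b_m\cdots b_1)=0$ if $n\ne m$, or if
$n=m=1$ and $a_1,b_1$ are taken from different subalgebras;
\item if $n=m\ge2$ then, with indices modulo $n$,
$$
\ff_2(a_1\cdots a_n,b_n\cdots b_1)=
\sum_{k=0}^{n-1}\prod_{i=1}^n\ff_1(a_ib_{i+k}).
$$
\end{enumerate}
Families of random matrices are \emph{asymptotically free of second
order} if their union has a second order limit distribution in which
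the subalgebras of polynomials in the separate families are free of
second order.
\end{definition}

\section{Second order freeness for Haar unitary matrices}

Throughout this section $\{A_1,\dots,A_s\}$ has a second order limit
distribution, $U_1,\dots,U_t$ are Haar distributed unitary matrices,
and $\{A_1,\dots,A_s\}$, $U_1,\dots,U_t$ are independent. Polynomials
may involve the inverses $U_j^{-1}=U_j^*$. By a \emph{combination} we
mean a linear combination of a fixed finite list of terms, with
non-random coefficients which may depend on $N$ but converge.

\begin{notation}
1) The \emph{unitary letters} are the $U_j$ and $U_j^{-1}$. They have
degree $1$. The \emph{centered letters} are
$$
M^\circ:=M-\EE(\tr M)\,I,
$$
one for each non-constant monomial $M$ in $A_1,\dots,A_s$, and
$\deg M^\circ:=\deg M$. A \emph{word} is a non-empty string of
letters, and its degree is the sum of their degrees. Letters and words
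are formal objects, but a word also denotes the matrix product of its
letters. There are finitely many words of each degree. A word of $n$
letters has $n$ cyclic \emph{rotations}, which we count with
multiplicity.

2) Two letters \emph{merge} if both are centered, or if they are $U_j$
and $U_j^{-1}$ in either order. A word is \emph{reduced} if no two
adjacent letters merge. It is \emph{cyclically reduced} if all its
rotations are reduced. We let $\cV_d$ be the space of combinations of
traces $\Tr w$ of cyclically reduced words $w$ with $\deg w\le d$.

3) For letters $y,z$ put $\la y,z\ra:=\EE(\tr yz)$ if they merge, and
$\la y,z\ra:=0$ otherwise. For words $v=y_1\cdots y_n$ and
$w=z_m\cdots z_1$ put
$$
\la v,w\ra:=\delta_{mn}\prod_{i=1}^n\la y_i,z_i\ra
$$
and, with indices modulo $n$,
\begin{equation}\label{C}
C(v,w):=\sum_{\text{rotations $\tilde w$ of $w$}}\la v,\tilde w\ra
=\delta_{mn}\sum_{k=0}^{n-1}\prod_{i=1}^n\la y_i,z_{i+k}\ra .
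\end{equation}
These numbers converge as $N\to\infty$. The last expression shows that
$C$ is symmetric and is unchanged when either word is rotated.
\end{notation}

For centered letters we have
$$
M^\circ L^\circ=\la M^\circ,L^\circ\ra I+(ML)^\circ
-\EE(\tr M)\,L^\circ-\EE(\tr L)\,M^\circ .
$$
So whenever $y$ and $z$ merge,
\begin{equation}\label{merge}
yz=\la y,z\ra I+(\text{a combination of letters $x$}),
\end{equation}
where each $x$ has degree at most $\deg y+\deg z$ and merges with the
same letters as $y$ and $z$ do. If $y$ and $z$ are unitary, no $x$
occurs.

\begin{lemma}\label{reduction}
Let $v$ and $w$ be reduced words.
\begin{enumerate}
\item $\Tr w\in\cV_{\deg w}$.
\item $vw-\la v,w\ra I$ is a combination of reduced words of degree at
most $\deg v+\deg w$. In particular,
$$\Tr(vw)-N\la v,w\ra\in\cV_{\deg v+\deg w}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Both parts are proved by induction on the number of letters.

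1) If $w$ is not cyclically reduced, then $w=zw_0y$ where $y$ and $z$
merge. Here $w_0$ is reduced, and it is non-empty because $w$ is
reduced. By \eqref{merge}, $\Tr w=\Tr(w_0yz)$ is a combination of
traces of the shorter reduced words $w_0$ and $w_0x$.

2) Allow the empty string for the moment, with value $I$ and
$\la\emptyset,\emptyset\ra=1$. The first claim is trivial if $v$ or
$w$ is empty. Otherwise write $v=v_0y$ and $w=zw_0$, so that
$\la v,w\ra=\la y,z\ra\la v_0,w_0\ra$. If $y$ and $z$ do not merge,
then $vw$ is reduced and $\la v,w\ra=0$. If they merge, then by
\eqref{merge} $vw$ is $\la y,z\ra v_0w_0$ plus a combination of
reduced words $v_0xw_0$, and we apply the induction hypothesis to
$v_0w_0$. The statement about traces follows from part 1.
\end{proof}

Next we derive the standard Schwinger--Dyson equation (compare
\cite{CGM,GN}), which is exact for every $N$. Fix $U=U_j$. A
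\emph{cut} of a reduced word $w$ is a factorization $w=w'w''$ made
either just before a letter $U$, with sign $\epsilon=+1$, or just
after a letter $U^{-1}$, with sign $\epsilon=-1$. An empty factor is
allowed and stands for $I$.

\begin{proposition}\label{SD}
Let $n\geq0$ and let $w,v_1,\dots,v_n$ be reduced words. Put
$F=\prod_i\Tr v_i$ and $F_l=\prod_{i\ne l}\Tr v_i$. Then
\begin{equation}\label{eq:SD}
\sum_{\text{cuts of }w}\epsilon\,\EE\big(\Tr(w')\Tr(w'')\,F\big)
=-\sum_{l=1}^n\ \sum_{\text{cuts of }v_l}
\epsilon\,\EE\big(\Tr(wv_l''v_l')\,F_l\big).
\end{equation}
\end{proposition}

\begin{proof}
Let $H$ be a constant skew-Hermitian matrix and $\theta$ a real
number. Replacing $U$ by $e^{\theta H}U$ preserves the joint law of
all our matrices. At $\theta=0$ the letters $U$ and $U^{-1}$ have
derivatives $HU$ and $-U^{-1}H$, and the other letters are constant.
So $w$ has derivative
$$\partial_Hw:=\sum_{\text{cuts of }w}\epsilon\,w'Hw''.$$
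Let $w_{ab}$ be an entry of $w$. After the replacement, $w_{ab}F$ is a
polynomial in the entries of $e^{\pm\theta H}$ with integrable
coefficients, and its expectation does not depend on $\theta$.
Differentiating, we get
$$
\EE\big((\partial_Hw)_{ab}\,F\big)
+\sum_{l=1}^n\EE\big(w_{ab}\Tr(\partial_Hv_l)\,F_l\big)=0 .
$$
This identity is complex linear in $H$, so it holds for every matrix
$H$. Take for $H$ the matrix unit $e_{ab}$ and sum over $a$ and $b$.
Since
$$
\sum_{a,b}(w'e_{ab}w'')_{ab}=\Tr(w')\Tr(w''),\qquad
\sum_{a,b}w_{ab}\Tr(v'e_{ab}v'')=\Tr(wv''v'),
$$
the result is \eqref{eq:SD}.
\end{proof}

We now pass to the limit. For cyclically reduced words $v,w$ define
$$
c(v,w):=\begin{cases}
\lim\kk_2(\Tr v,\Tr w)&\text{if $v$ and $w$ are both centered letters,}\\
\lim C(v,w)&\text{otherwise.}
\end{cases}
$$
The first limit exists by the hypothesis on $\{A_1,\dots,A_s\}$. Let
$G$ be the Wick sum \eqref{wick} of this symmetric function.

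\begin{theorem}\label{gauss}
For all cyclically reduced words $w_1,\dots,w_m$,
$$
\EE\big(\Tr(w_1)\cdots\Tr(w_m)\big)\to G(w_1,\dots,w_m).
$$
Equivalently, the traces of cyclically reduced words satisfy
\eqref{cumulants}.
\end{theorem}

\begin{proof}
Put
$$
\Delta_d:=\max\big|\EE\big(\Tr(w_1)\cdots\Tr(w_m)\big)
-G(w_1,\dots,w_m)\big|,
$$
where the maximum is over the finitely many tuples of cyclically
reduced words of total degree at most $d$, the empty tuple included.
This number is finite for each $N$, and $\Delta_0=0$. We assume
$\Delta_{d-1}\to0$ and prove $\Delta_d\to0$.

Take a tuple of total degree at most $d$. If it contains no unitary
letter, each of its words is a single centered letter. The traces of
such letters have mean exactly zero, so they satisfy \eqref{cumulants}
by hypothesis. By \eqref{wick}, the error for this tuple tends to
zero.

Otherwise we reorder and rotate the words so that the tuple is
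$(w,v_1,\dots,v_n)$ and $w$ begins with a unitary letter. Exchanging
$U_j$ with $U_j^{-1}$ changes neither the joint law nor $c$, so we may
assume that this letter is $U=U_j$. We examine the two sides of
\eqref{eq:SD}.

On the left, the cut before the first letter of $w$ contributes
$N\,\EE(\Tr(w)F)$. Being cyclically reduced, $w$ does not end in
$U^{-1}$. So every other cut splits $w$ into two non-empty reduced
words, and Lemma \ref{reduction}(1) gives $\Tr w'\in\cV_{\deg w'}$ and
$\Tr w''\in\cV_{\deg w''}$.

On the right, $\tilde v=v_l''v_l'$ is a rotation of $v_l$ and is
therefore reduced. By Lemma \ref{reduction}(2), $\Tr(w\tilde v)$ is
$N\la w,\tilde v\ra$ plus an element of $\cV_{\deg w+\deg v_l}$. Since
$w$ begins with $U$, we have $\la w,\tilde v\ra=0$ unless $\tilde v$
ends in $U^{-1}$. The negative cuts of $v_l$ produce exactly the
rotations ending in $U^{-1}$. The positive cuts produce rotations
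beginning with $U$, and these cannot end in $U^{-1}$ because $v_l$ is
cyclically reduced. Hence
\begin{equation}\label{spokes}
-\sum_{\text{cuts of }v_l}\epsilon\,\la w,v_l''v_l'\ra=C(w,v_l).
\end{equation}

Dividing \eqref{eq:SD} by $N$, we arrive at
\begin{equation}\label{key}
\EE\big(\Tr(w)F\big)=\sum_{l=1}^nC(w,v_l)\,\EE(F_l)+\frac RN ,
\end{equation}
where $R$ is a combination of the moments that occur in the definition
of $\Delta_d$. Thus $|R|\le K(1+\Delta_d)$ with $K$ independent of
$N$. The words in $F_l$ have total degree less than $d$. By the
induction hypothesis and \eqref{recursion}, the sum in \eqref{key}
therefore converges to $G(w,v_1,\dots,v_n)$.

Taking the maximum over all tuples, with the largest of the constants
$K$, we obtain
$$
\Delta_d\le o(1)+\frac KN\,(1+\Delta_d).
$$
So $(1-K/N)\Delta_d\le o(1)$, and $\Delta_d\to0$.
\end{proof}

It remains to restate this in the language of Definition \ref{free}.
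The case $t=1$ of the next theorem is the main theorem of \cite{MSS}.

\begin{theorem}\label{main}
Let $\{A_1,\dots,A_s\}$ be $N\times N$ random matrices with a second
order limit distribution, and let $U_1,\dots,U_t$ be Haar distributed
unitary $N\times N$ matrices. If the families
$$\{A_1,\dots,A_s\},\ \{U_1,U_1^*\},\ \dots,\ \{U_t,U_t^*\}$$
are independent, then they are asymptotically free of second order.
\end{theorem}

\begin{proof}
\emph{The limit distribution.} By Lemma \ref{reduction}(2), the
combinations of $I$ and reduced words form an algebra. It contains
$U_j^{\pm1}$ and $A_i=A_i^\circ+\EE(\tr A_i)I$, and hence every
polynomial $p$. By Lemma \ref{reduction}(1), we can thus write
$\Tr p=N\tau+X$, where $\tau$ is a convergent sequence of numbers and
$X\in\cV_d$ for some $d$. Theorem \ref{gauss} and multilinearity now
show that $\EE(\tr p)$ converges, that covariances of traces converge,
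and that higher cumulants of traces tend to zero. So the union of our
families has a second order limit distribution $(\ff_1,\ff_2)$.

\emph{First order freeness.} A word $w$ is a polynomial with
convergent coefficients. Its limit $\hat w$ is obtained by replacing
each letter $M^\circ$ with $M-\ff_1(M)$. By linearity,
$\ff_1(\hat w)=\lim\EE(\tr w)$ and
$\ff_2(\hat v,\hat w)=\lim\kk_2(\Tr v,\Tr w)$. Lemma \ref{reduction}
and Theorem \ref{gauss} therefore give
\begin{equation}\label{limits}
\ff_1(\hat w)=0,\qquad
\ff_1(\hat v\hat w)=\lim\la v,w\ra,\qquad
\ff_2(\hat v,\hat w)=c(v,w),
\end{equation}
the first two for reduced words and the third for cyclically reduced
words.

Say that centered letters have \emph{type} $0$ and that $U_j^{\pm1}$
have type $j$. A \emph{syllable} is a reduced word in letters of one
type, that is, a centered letter or a non-zero power of some $U_j$.
The centered polynomials in each family are spanned by the $\hat a$,
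where $a$ runs over the syllables of the corresponding type. So it
suffices to check Definition \ref{free} for these. An alternating
product of syllables is reduced, and freeness follows from the first
identity in \eqref{limits}.

\emph{Second order freeness.} Let $v=a_1\cdots a_n$ and
$w=b_m\cdots b_1$ be cyclically alternating products of syllables.
Both are cyclically reduced. We exclude the case of two single
syllables of the same type, for which nothing is required. Then
$$
\ff_2(\hat v,\hat w)=\lim
\sum_{\text{rotations $\tilde w$ of $w$}}\la v,\tilde w\ra .
$$
A term of this sum vanishes unless the letters of $\tilde w$, read
backwards, have the same sequence of types as those of $v$. If $n=1$
or $m=1$, this can happen only in the excluded case, so the sum is
zero.

Let $n,m\ge2$. The first and last letters of $v$ have different types,
so only the rotations by whole syllables,
$\tilde w=b_{m+k}\cdots b_{1+k}$ with $0\le k<m$, can contribute. For
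these,
$$
\la v,\tilde w\ra=\delta_{mn}\prod_{i=1}^n\la a_i,b_{i+k}\ra .
$$
Indeed, the syllables are the maximal runs of letters of one type. So
both sides vanish unless $m=n$ and each $a_i$ has as many letters as
$b_{i+k}$, and in that case they agree by definition. Finally,
$\la a_i,b_{i+k}\ra\to\ff_1(\hat a_i\hat b_{i+k})$ by \eqref{limits}.
This proves both conditions of Definition \ref{free}.
\end{proof}

\begin{remark}
Two features of the proof allow it to reach the full generality of
\cite{MSS}. First, the letters are centered with $\EE(\tr M)$ and not
with its limit. This matters because $\EE(\Tr M)-N\ff_1(M)$ may be
unbounded. Second, absolute values are taken only outside
expectations. This matters because the family $\{A_1,\dots,A_s\}$ need
not be closed under adjoints, so the hypothesis gives no bound even on
$\EE(\tr A_iA_i^*)$.

We do not pass through the expansion of the covariance in Weingarten
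coefficients \cite[Theorem 3.7]{MSS}, which is a step of the original
proof. The limiting covariance of any two polynomials can be computed
instead from Lemma \ref{reduction} and the function $c$.
\end{remark}

For words in unitary letters alone, $\la v,w\ra$ is $1$ if $w=v^{-1}$
and $0$ otherwise. Theorem \ref{gauss} thus contains the results of
\cite{DS}, \cite{Rad} and \cite{MSS} on such words.

\begin{corollary}
The traces of cyclically reduced words in independent Haar unitary
matrices converge in moments to a centered Gaussian family, with
$$
\lim\kk_2(\Tr v,\Tr w)=
\#\{\text{rotations of $w$ which equal $v^{-1}$}\}.
$$
In particular, $\lim\kk_2(\Tr U^m,\Tr U^{-n})=n\,\delta_{mn}$ for
$m,n\ge1$.
\end{corollary}

\section{Second order freeness for unitarily invariant ensembles}

A family of random matrices is \emph{unitarily invariant} if its joint
law is preserved when all its members are conjugated by the same
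constant unitary matrix. For $t=1$ the following theorem is
\cite[Corollary 3.16]{MSS}.

\begin{theorem}
Let $\cF_0,\dots,\cF_t$ be independent finite families of $N\times N$
random matrices, each with a second order limit distribution. If
$\cF_1,\dots,\cF_t$ are unitarily invariant, then $\cF_0,\dots,\cF_t$
are asymptotically free of second order.
\end{theorem}

\begin{proof}
We follow Section 3 with a different alphabet. The letters of type $j$
are the $M^\circ$, where $M$ is a non-constant monomial in $\cF_j$.
Two letters merge if they have the same type. Then \eqref{merge}
holds, and hence so does Lemma \ref{reduction}.

Fix $j\ge1$. Conjugating $\cF_j$ by $e^{\theta H}$ preserves the joint
law of all the families, and a letter $y$ of type $j$ has derivative
$Hy-yH$. So Proposition \ref{SD} holds, with the same proof, if we
make a positive cut before each letter of type $j$ and a negative cut
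after it.

Put $c(v,w)=\lim\kk_2(\Tr v,\Tr w)$ if $v$ and $w$ are single letters,
and $c(v,w)=\lim C(v,w)$ otherwise. By hypothesis and independence,
the traces of single letters satisfy \eqref{cumulants}, and $c$
vanishes on letters of different types. This settles the tuples of
single letters in the proof of Theorem \ref{gauss}.

Any other tuple contains a word $w$ with at least two letters. We
rotate it so that its first letter has a type $j\ge1$, and its last
letter then has a different type. The cut before the first letter
contributes $N\,\EE(\Tr(w)F)$, and every other cut gives two non-empty
reduced words. If $\la w,\tilde v\ra\ne0$, then $\tilde v$ ends with a
letter of type $j$ and begins with a letter of another type. So
positive cuts of $v_l$ contribute nothing to \eqref{spokes}, and
negative cuts contribute $C(w,v_l)$. We obtain \eqref{key}, and
Theorem \ref{gauss} follows as before.

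The existence of the limit distribution, the identities
\eqref{limits}, and first order freeness now follow as in the proof of
Theorem \ref{main}. All syllables are single letters, so the
conditions on $\ff_2$ in Definition \ref{free} are given directly by
\eqref{C} and by the vanishing of $c$ on letters of different types.
\end{proof}

Conjugating a family $\{B_1,\dots,B_r\}$ by an independent Haar
unitary $U$ makes it unitarily invariant and does not change the
traces of its polynomials. So the theorem also contains
\cite[Theorem 3.15]{MSS}, on the families $\{A_1,\dots,A_s\}$ and
$\{UB_1U^*,\dots,UB_rU^*\}$.

\end{document}
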